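\documentclass{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\ten}{\otimes}
\newcommand{\one}{\mathbf 1}
\newcommand{\e}{\mathbf e}
\newcommand{\dd}{\mathsf d}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\bz}{_{\overline{(0)}}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\wt}{wt}

\begin{document}

\title[Deformations and Marginal Fields]{Deformations of Rational Full Field Algebras and Marginal Fields}
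\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine all first order deformations of a rational two-dimensional conformal field theory with nonnegative weights, formulated as a full field algebra. The deformation need not preserve any chiral symmetry. We prove that isomorphism classes of deformations correspond bijectively to marginal fields, i.e., to vectors of weight $(1,1)$. The marginal field is recovered from the obstruction to holomorphy of the deformed chiral fields.

In particular a rational theory without marginal fields is rigid, and a rational lattice theory without short vectors can be deformed to first order only by changing its bicharacter.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vertex algebras are hard to deform. One method that works is due to Borcherds \cite{Bo}: a lattice vertex algebra is a commutative Hopf algebra twisted by a bicharacter, and one can vary the bicharacter. In this way Anguelova and Bergvelt \cite{AB} obtained an algebra containing Jing's vertex operators for Hall-Littlewood polynomials. The price is that locality and translation covariance fail. An $H_D$-quantum vertex algebra therefore comes with two maps, the braiding and the translation map, that record the failure. The quantum vertex algebras of Etingof and Kazhdan \cite{EK} have the first of these only. This suggests a general question. If a deformation is allowed to break an axiom, is it determined by the obstruction to that axiom, and which obstructions occur?

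In this paper we answer this question for a third axiom, holomorphy. If $H_D=\C[D]$ is replaced by $\C[D,\bar D]$, a bicharacter may contain arbitrary powers of $|z_1-z_2|$, and lattice algebras move in continuous families that stay local and translation covariant. The resulting objects are the \emph{full field algebras} of Huang and Kong \cite{HK}, the genus zero part of two-dimensional conformal field theory. Our question then becomes the basic local problem about the moduli space of conformal field theories, see \cite[Problems 4.1, 4.2]{Hu1} and the discussion in \cite{LQ}. Physicists have long expected that the tangent space at a theory $F$ is the space $F_{1,1}$ of \emph{marginal fields}.

One half of this expectation is conformal perturbation theory: integrating a marginal field $\phi$ over the plane gives a first order deformation $F^\phi$, see \cite{RSZ}. Moriwaki \cite{Mo} has constructed the deformations to all orders when $\phi$ is a product of two abelian currents. The other half is much less clear, since a deformation is just a change of structure constants and does not come with a local field. Komatsu, Kusuki, Meineri and Ooguri \cite{KKMO} derive the marginal field from the additional assumption that nearby theories are joined by a suitable conformal interface. The cohomological results we know of concern deformations that stay holomorphic. These are computed for freely generated vertex algebras in \cite{KQ}, and shown to be trivial for integrable affine vertex algebras in \cite{LQ} and for Virasoro minimal models in \cite{BN}, \cite{PR}.

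We prove the full statement at every rational theory, in the sense of Definition \ref{defn:rational}. This includes all unitary rational theories.

\begin{thm}\label{thm:main}
Let $F$ be a rational full field algebra. Then $\phi\mapsto F^\phi$ is an isomorphism from $F_{1,1}$ onto the space $\Def(F)$ of isomorphism classes of first order deformations of $F$.
\end{thm}

We do not assume that the deformation has a Virasoro element, that it is modular invariant, or that an interface exists. The marginal field is found as follows. In the deformed theory a holomorphic field $a$ satisfies $\bar Da=\epsilon\,\alpha(a)$, and an antiholomorphic field $b$ satisfies $Db=\epsilon\,\bar\alpha(b)$. The product of $a$ and $b$ contains a logarithm, whose coefficient can be computed from either obstruction map. The equality of the two answers forces $\alpha$ and $\bar\alpha$ to come from one vector $\phi\in F_{1,1}$.

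It remains to see that a deformation with $\phi=0$ is trivial. For this we need the rigidity of strongly rational vertex operator algebras, conjectured in \cite{LQ}. We know of no published proof, so we include one. It uses the trace functionals of van Ekeren and Heluani \cite{EH}, and the idea of \cite{DLM} that modularity turns a trace with an insertion into a twisted sector. The corresponding statement for symmetries, that derivations are inner, is due to Han \cite{Ha}; we do not use it.

The theorem concerns first order deformations at rational points. We do not decide which $F^\phi$ extend to higher order, and we do not treat deformations with a nontrivial braiding.

The paper has three parts. Sections \ref{sec:def}--\ref{sec:hol} construct $F^\phi$, construct the inverse map, and reduce Theorem \ref{thm:main} to the chiral statement. Sections \ref{sec:conf}--\ref{sec:trace} prove the chiral statement. In Section \ref{sec:example} we give consequences and return to bicharacters.

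\section{Full Field Algebras}\label{sec:def}

Let $R=\C[\epsilon]/(\epsilon^k)$, $k\ge1$. Let $F=\bigoplus F_{h,\bar h}$, where each $F_{h,\bar h}$ is a free $R$-module of finite rank. The weights $h,\bar h$ are nonnegative rational numbers with bounded denominators, and $h-\bar h\in\Z$. We write $\hat F=\prod F_{h,\bar h}$ and $P_{h,\bar h}$ for the projections. Convergence in $\hat F$ is componentwise.

\begin{defn}
A \emph{full field algebra} structure on $F$ consists of a vector $\one\in F_{0,0}$ and $R$-multilinear maps
\[
(a_1,\dots,a_n)\mapsto m(a_1,z_1;\dots;a_n,z_n)\in\hat F,\qquad n\ge0,
\]
continuous in the distinct points $z_i\in\C$. We require the following.
\begin{description}
\item[(Vacuum)] $m()=\one$, $m(a,0)=a$, and entries $(\one,z)$ may be omitted.
\item[(Symmetry)] $m$ is symmetric in the pairs $(a_i,z_i)$.
\item[(Scaling)] There exists $\gamma\in\epsilon\End_R(F)$, preserving the bigrading, such that the operators $U_\lambda=\lambda^h\bar\lambda^{\bar h}|\lambda|^{2\gamma}$, $\lambda\in\C^\times$, satisfy
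\[
U_\lambda\,m(a_1,z_1;\dots;a_n,z_n)=m(U_\lambda a_1,\lambda z_1;\dots;U_\lambda a_n,\lambda z_n).
\]
\item[(Operator Products)] If a disc with center $z$ contains $z_1,\dots,z_l$ in its interior and the other points in its exterior, then $m(a_1,z_1;\dots;a_n,z_n)$ equals
\[
\sum_{h,\bar h}m\big(P_{h,\bar h}\,m(a_1,z_1-z;\dots;a_l,z_l-z),z;\,a_{l+1},z_{l+1};\dots\big).
\]
For any finite family of such discs with disjoint boundaries, the multiple series obtained by expanding in all of them converges absolutely, and locally uniformly in the points and centers.
\end{description}
\end{defn}

A \emph{first order deformation} of a full field algebra $F$ over $\C$ is a structure $m+\epsilon m'$ on $F[\epsilon]$, $\epsilon^2=0$, with the same bigrading and vacuum. Isomorphisms are of the form $1+\epsilon g$, with $g$ preserving the bigrading. The axioms are linear in $(m',\gamma)$, so the isomorphism classes form a vector space $\Def(F)$. The operator $\gamma$ allows the conformal weights to change.

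\section{Rational Full Field Algebras}

\begin{lem}
There are commuting operators $D,\bar D$ of bidegrees $(1,0)$, $(0,1)$ with $m(a,z)=e^{zD+\bar z\bar D}a$. The functions $m$ are real analytic, and
\[
\partial_{z_i}m=m(\dots;Da_i,z_i;\dots),\qquad D\,m=\textstyle\sum_i\partial_{z_i}m .
\]
The same holds for $\bar D$ and $\partial_{\bar z_i}$.
\end{lem}

\begin{proof}
By scaling, the component of $m(a,z)$ that raises the bidegree by $(i,j)$ is $z^i\bar z^j$ times a polynomial in $\log|z|^2$. By continuity at $0$, only terms with $i+j>0$ occur in $m(a,z)-a$. The last axiom then says that $z\mapsto m(\cdot,z)$ is a continuous representation of the group $\C$ on each finite dimensional quotient $\prod_{h+\bar h\le n}F_{h,\bar h}$. Hence it is an exponential, and scaling gives the bidegrees. Discs around the single points now give convergent Taylor expansions, and a disc around all points gives the last formula.
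\end{proof}

Put $Y(a,z)b=m(a,z;b,0)$. Its components are again monomials $z^i\bar z^j$ times polynomials in $\log|z|^2$, and
\begin{equation}\label{eq:skew}
Y(a,z)b=e^{zD+\bar z\bar D}\,Y(b,-z)a .
\end{equation}
If $\bar Da=0$, then $m(a,z;\dots)$ is holomorphic in $z$. By the operator product axiom its components are rational in $z$. Cauchy's theorem then gives the Borcherds identity and the Ward identities for the modes $a_{(n)}$ in the usual way, cf.\ \cite{Mo}.

A vertex operator algebra is \emph{strongly rational} if it is simple, self-dual, of CFT type, rational and $C_2$-cofinite. It is then \emph{regular}: every weak module is a direct sum of simple ordinary modules \cite{ABD}. Tensor products of strongly rational algebras are strongly rational.

\begin{defn}\label{defn:rational}
A full field algebra $F$ over $\C$ is \emph{rational} if
\begin{enumerate}
\item $F$ is simple and $F_{0,0}=\C\one$;
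\item $\bar D$ kills $V=\bigoplus_nF_{n,0}$, and $D$ kills $W=\bigoplus_nF_{0,n}$;
\item $V$ and $W$ are strongly rational vertex operator algebras, whose operators $L_{-1},L_0$ act on $F$ as $D,h$ and as $\bar D,\bar h$, respectively.
\end{enumerate}
\end{defn}

By regularity $F$ is then a finite sum
\begin{equation}\label{eq:decomp}
F=\textstyle\bigoplus_iM^i\ten N^i
\end{equation}
of tensor products of simple $V$- and $W$-modules. If $M^i$ has a nonzero vector of weight $0$, this vector is killed by $D$, so that $M^i\cong V$. The same holds for $N^i$.

\begin{remark}
In \cite{HK} convergence is required only for disjoint discs. For their conformal algebras over $V\ten W$ the nested version follows. Indeed, $m$ is a finite sum of products of a holomorphic and an antiholomorphic conformal block. Rescale the contents of each disc by a complex parameter. Each block is then meromorphic in suitable roots of these parameters on a polydisc of radius greater than $1$, with poles only on the coordinate hyperplanes. The multiple series comes from its Laurent expansion.
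\end{remark}

From now on $F$ is rational. For $u\in F$ and $a\in V$ let $u_{(0)}a$ be the coefficient of $z^{-1}\bar z^{0}$ in $Y(u,z)a$. By \eqref{eq:skew}
\begin{equation}\label{eq:zero}
u_{(0)}a=-\Res_z\,e^{-zD}Y(a,z)u ,
\end{equation}
which makes sense in any $V$-module. For $b\in W$ we define $u\bz b$ in the same way, with $z$ and $\bar z$ interchanged.

\section{The Deformation Attached to a Marginal Field}

Fix $\phi\in F_{1,1}$, and let $d\mu$ be Lebesgue measure divided by $\pi$. Let $\phi_s$ be the coefficient of $|x|^{2s-2}$ in $Y(\phi,x)$; it has bidegree $(s,s)$. For $r>0$ put
\[
K_r=\sum_{s\ne0}\frac{r^{2s}}{s}\,\phi_s+\log r^2\,\phi_0 .
\]
Then $K_r-K_{r'}$ is the integral of $Y(\phi,x)\,d\mu$ over $r'<|x|<r$. Given distinct points $z_i$, choose disjoint closed discs $|x-z_i|\le r_i$ inside a large disc $|x|<\rho$, and let $\Omega$ be the region between the circles. Following \cite{RSZ} we define
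\begin{multline}\label{eq:mphi}
m^\phi(a_1,z_1;\dots;a_n,z_n)=\int_\Omega m(\phi,x;a_1,z_1;\dots;a_n,z_n)\,d\mu(x)\\
+\sum_im(\dots;K_{r_i}a_i,z_i;\dots)-K_\rho\,m(a_1,z_1;\dots;a_n,z_n).
\end{multline}
The numbers $1/s$ are bounded. So each term containing $K_r$ is a series dominated by a multiple of an operator product expansion with $\phi$ on the circle of radius $r$, and it converges absolutely. The same expansions show that \eqref{eq:mphi} does not depend on the radii.

\begin{prop}\label{prop:exist}
The maps $m+\epsilon m^\phi$ define a first order deformation $F^\phi$. Its translation operators satisfy
\begin{equation}\label{eq:Zam}
\bar D_\epsilon a=-\epsilon\,\phi_{(0)}a\quad(a\in V),\qquad D_\epsilon b=-\epsilon\,\phi\bz b\quad(b\in W).
\end{equation}
\end{prop}

Formula \eqref{eq:Zam} is familiar from \cite{Za}.

\begin{proof}
Continuity and symmetry are clear. The vacuum axiom follows from the formula for $K_r-K_{r'}$ and from $K_r\one=\int_{|x|<r}m(\phi,x)\,d\mu$. In $F$ we have $U_\lambda K_rU_\lambda^{-1}=K_{|\lambda|r}-\log|\lambda|^2\phi_0$, so scaling holds with $\gamma=-\epsilon\phi_0$.

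For the operator product axiom fix a family of discs. Add to it a small disc around each $z_i$ and a large disc centered at $0$. The circles cut $\Omega$ into compact pieces, one for each factor $m$ in the multiple series. The coefficient of $\epsilon$ in the series is obtained by replacing one factor at a time by $m^\phi$. Compute that factor by \eqref{eq:mphi}, using the circles that bound its piece. Three kinds of terms occur.
\begin{itemize}
\item The integral over a piece of an operator product expansion of $m(\phi,x;\dots)$. This expansion converges absolutely and uniformly on the piece, since the radii can be changed slightly without changing the series.
\item For each circle of the original family, of radius $r$, a term $K_r$ from the piece outside it and a term $-K_r$ from the piece inside. These are the same series with opposite signs. To see that it converges absolutely, put $\phi$ on the circle and expand in two concentric discs, one slightly smaller and one slightly larger. So these terms cancel.
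\item The terms $K_{r_i}$ and $-K_\rho$, which converge absolutely for the same reason.
\end{itemize}
The first and third kinds add up to $m^\phi(a_1,z_1;\dots;a_n,z_n)$, and all estimates are locally uniform.

Finally let $a\in V_n$. By \eqref{eq:skew}, $\phi_sa=0$ for $s<1$, so the terms with $K$ do not contribute to $P_{n,1}m^\phi(a,z)$. We have
\[
P_{n,1}\,m(\phi,x;a,z)=\frac{\phi_{(0)}a}{x-z}+\sum_{j\ge1}\frac{c_j(z)}{(x-z)^{j+1}},
\]
a finite sum. By Stokes' theorem $\int_\Omega(x-z)^{-j-1}d\mu$ is $-\bar z$ for $j=0$ and $0$ for $j\ge1$. Hence $P_{n,1}m^\phi(a,z)=-\bar z\,\phi_{(0)}a$. This is the first formula in \eqref{eq:Zam}, and the second is symmetric.
\end{proof}

\section{The Obstruction to Holomorphy}

Consider now an arbitrary first order deformation of $F$. Define \emph{obstruction maps} $\alpha\colon V_n\to F_{n,1}$ and $\bar\alpha\colon W_n\to F_{1,n}$ by
\[
\bar D_\epsilon a=\epsilon\,\alpha(a),\qquad D_\epsilon b=\epsilon\,\bar\alpha(b).
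\]
They depend linearly on the deformation. They depend only on its isomorphism class, since a map preserving the bigrading preserves $V$ and $W$.

\begin{lem}[\textbf{Mixed Constraint}]\label{lem:mixed}
For all $a\in V$ and $b\in W$
\[
\alpha(a)\bz\,b=\bar\alpha(b)_{(0)}\,a .
\]
\end{lem}

\begin{proof}
Let $b\in W_l$. By scaling, the part of $Y_\epsilon(a,z)b$ with $\bar h=l$ has the form
\[
c(z)+\epsilon\,C(z)\log|z|^2,
\]
with $c$ and $C$ Laurent series in $z$. We have $\partial_{\bar z}Y_\epsilon(a,z)b=\epsilon Y(\alpha(a),z)b$. Taking the coefficient of $\bar z^{-1}$ and using \eqref{eq:skew} gives $C(z)=e^{zD}\big(\alpha(a)\bz b\big)$. We also have $(D_\epsilon-\partial_z)Y_\epsilon(a,z)b=\epsilon Y(a,z)\bar\alpha(b)$. Since $(D-\partial_z)C=0$, this reads
\[
(D_\epsilon-\partial_z)c(z)-\epsilon\,z^{-1}C(z)=\epsilon\,Y(a,z)\bar\alpha(b).
\]
Apply $\Res_ze^{-zD_\epsilon}$. The first term becomes the residue of a derivative, and the rest is the lemma, by \eqref{eq:zero}.
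\end{proof}

\begin{lem}\label{lem:iota}
Let $M$ be one of the modules $M^i$ in \eqref{eq:decomp}, and $M_1$ its subspace of weight $1$. The map $\iota\colon M_1\to\Hom(V,M)$, $u\mapsto u_{(0)}$, is injective.
\end{lem}

\begin{proof}
Either $M_0=0$ or $M\cong V$. In both cases $DM_0=0$ and $L_1M_1=0$. Suppose $u_{(0)}=0$. In the square zero extension $V\oplus M$ the operator $\Delta(u,z)$ of Li \cite{Li2} reduces to
\[
\Delta(z)=1+\sum_{j\ge1}\frac{(-1)^{j-1}}{j}z^{-j}u_{(j)} .
\]
So $Y(\Delta(z)a,z)$ is a new $V$-module structure on $V\oplus M$, with the same submodule $M$ and quotient $V$. Since $\Delta(z)\omega=\omega+z^{-1}u$, the new $L_{-1}$ is $D+u_{(-1)}$. By regularity the extension splits, so some vector $\one+v$ with $v\in M$ is killed by $D+u_{(-1)}$. Thus $u=-Dv\in DM_0=0$.
\end{proof}

\begin{prop}[\textbf{The Marginal Field}]\label{prop:marginal}
There is a unique $\phi\in F_{1,1}$ such that $\alpha(a)=-\phi_{(0)}a$ and $\bar\alpha(b)=-\phi\bz b$ for all $a\in V$, $b\in W$.
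\end{prop}

\begin{proof}
Consider one summand $M\ten N$ of \eqref{eq:decomp}. The components of $\alpha$ and $\bar\alpha$ in it belong to $\Hom(V,M)\ten N_1$ and $M_1\ten\Hom(W,N)$. Let $\bar\iota\colon N_1\to\Hom(W,N)$ be the analog of $\iota$. Lemma \ref{lem:mixed} says that
\[
(1\ten\bar\iota)\,\alpha=(\iota\ten1)\,\bar\alpha\qquad\text{in }\Hom(V,M)\ten\Hom(W,N).
\]
The common value therefore lies in $\iota(M_1)\ten\bar\iota(N_1)$. Write it as $-(\iota\ten\bar\iota)\phi$ with $\phi\in M_1\ten N_1$. Since $\iota$ and $\bar\iota$ are injective, $\phi$ is unique, $\alpha=-(\iota\ten1)\phi$ and $\bar\alpha=-(1\ten\bar\iota)\phi$.
\end{proof}

\section{Deformations that Stay Holomorphic}\label{sec:hol}

The following statement is proved in Sections \ref{sec:conf}--\ref{sec:trace}.

\begin{thm}\label{thm:chiral}
Let $V$ be strongly rational. Let $A=\bigoplus A_n$ be a graded vertex algebra over $\C[\epsilon]/(\epsilon^2)$, free in each weight, with $A/\epsilon A=V$. Then $A$ is isomorphic to $V[\epsilon]$, by a graded isomorphism that is the identity modulo $\epsilon$.
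\end{thm}

\begin{prop}\label{prop:trivial}
A first order deformation of $F$ with $\alpha=\bar\alpha=0$ is trivial.
\end{prop}

\begin{proof}
The subspace $\bigoplus_nF_{n,0}[\epsilon]$ is killed by $\bar D_\epsilon$, so it is a vertex algebra deforming $V$. By Theorem \ref{thm:chiral} it contains a graded copy of $V$ lifting the identity. In the same way we get an antiholomorphic copy of $W$. By \eqref{eq:skew} we have $a_{(j)}b=0$ for $a\in V$, $b\in W$ and $j\ge0$. So $F[\epsilon]$ is a weak $V\ten W$-module.

The operator $L_0$ of $V$ preserves the bigrading, is semisimple by regularity, and equals $h$ modulo $\epsilon$. Hence $L_0=h$. The operator $D_\epsilon-L_{-1}$ commutes with all fields of $V$, hence with $L_0$. It has bidegree $(1,0)$, so it vanishes. The same holds for $W$, and the Ward identities give the scaling axiom with $\gamma=0$. Thus $F[\epsilon]$, viewed over $\C$, is a conformal full field algebra over $V\ten W$ in the sense of \cite{HK}.

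By Kong \cite[Section 3]{Ko}, such algebras are the same as commutative algebras with trivial twist in the category of $V\ten W$-modules, braided oppositely in the second factor. This is a fusion category \cite{Hu2}. A simple algebra in a fusion category over $\C$ has a semisimple category of modules \cite{CST}, and so is separable \cite[Proposition 2.7]{DMNO}. Hence $F$ is a projective bimodule over itself, and the square zero extension $F[\epsilon]\to F$ splits by a map of algebras. This map preserves the bigrading, and its $\epsilon$-linear extension trivializes the deformation.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Proposition \ref{prop:marginal} defines a linear map $\Def(F)\to F_{1,1}$. It sends $F^\phi$ to $\phi$ by \eqref{eq:Zam}, and it is injective by Proposition \ref{prop:trivial}.
\end{proof}

\section{The Conformal Vector of a Chiral Deformation}\label{sec:conf}

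In Sections \ref{sec:conf}--\ref{sec:trace}, $V$ and $A$ are as in Theorem \ref{thm:chiral}. We view $A$ as a vertex algebra over $\C$ and $V$ as an $A$-module, and put $\e=\epsilon\one$. It suffices to find a weight preserving derivation
\begin{equation}\label{eq:goal}
\delta\colon A\to V,\qquad \delta\e=\one .
\end{equation}
Indeed, $a\mapsto(a\bmod\epsilon)+\epsilon\,\delta a$ is then the required isomorphism.

Since $V$ is self-dual, $L_1V_1=0$ \cite{Li1}. By the representation theory of $\mathfrak{sl}_2$, $V$ is spanned by derivatives of quasi-primary vectors, $D$ is injective on $V_n$ for $n\ge1$, and $L_1V_n=V_{n-1}$ for $n\ge2$. The pairing $a_{(2n-1)}b$ is nondegenerate on quasi-primary vectors of weight $n$.

\begin{lem}\label{lem:conf}
The conformal vector of $V$ lifts to $\omega\in A_2$ such that the operators $L_n=\omega_{(n+1)}$, $n\ge-1$, satisfy the Witt relations, $L_{-1}=D$, and $L_0$ is the grading.
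\end{lem}

\begin{proof}
For any lift, $D-\omega_{(0)}=\epsilon\eta$, where $\eta$ is a derivation of $V$ of degree $1$. Let $u\in V_3$ be the image under $\eta$ of the conformal vector. Then $u_{(0)}=[\eta,D]=0$ and $u_{(1)}=[\eta,L_0]=-\eta$. The commutator formula gives $0=[L_1,u_{(0)}]=4u_{(1)}+(L_1u)_{(0)}$. So after adding $\frac\epsilon4L_1u$ to $\omega$ we have $L_{-1}=D$. Adding $\epsilon DJ$, $J\in V_1$, keeps $L_{-1}$ and changes $L_1$ by $-2\epsilon J_{(1)}$. So we may also assume $L_1A_1=0$. Skew-symmetry now gives $\omega_{(2)}\omega=0$ and $\omega_{(1)}\omega=2\omega$, hence the Witt relations.

Write $L_0=\wt+\epsilon\eta_0$. Then $\eta_0$ kills $\one$ and commutes with $L_{\pm1}$. Let $a,b\in V_n$, $n\ge1$, be quasi-primary. They lift to vectors of $A_n$ killed by $L_1$. For these lifts
\[
0=L_1\big(a_{(2n-2)}b\big)=\big((2L_0-2n)a\big)_{(2n-1)}b=2\epsilon\,(\eta_0a)_{(2n-1)}b .
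\]
So $\eta_0$ kills all quasi-primary vectors, and $\eta_0=0$.
\end{proof}

\section{Chains and Germs of Cocycles}

Let $\mathcal O$ be a ring of functions of a coordinate $u$, closed under $d/du$. We call elements of the vertex algebra $A\ten\mathcal O$ \emph{sections}. Its translation operator is $\partial=D+d/du$, and
\[
(af)_{(n)}(bg)=\sum_{j\ge0}(a_{(n+j)}b)\,f^{(j)}g/j! .
\]
Each $x_{(0)}$ is an $\mathcal O$-linear derivation of all these products.

Place the module $V$ at $u=0$, so that $af$ acts by $\Res_uf(u)Y(a,u)$. A \emph{chain} is a sum of tensors $x\ten v$, with $x$ a section and $v\in V$. Put $d(x\ten v)=xv$. By the Borcherds identity $d$ kills the following chains, called \emph{relations}: the chains $\partial x\ten v$, and
\begin{equation}\label{eq:rel}
\Res_{u'=0}\,aG\ten Y(b,u')v-\Res_{u=0}\,bG\ten Y(a,u)v-\Res_{u=u'}\,G\,Y(a,u-u')b\ten v .
\end{equation}
Here $G(u,u')$ has at most a simple pole on the diagonal, and in each term the remaining variable is the argument of the section. A \emph{cocycle} is a functional on chains that kills the relations. These are the chains and relations of first chiral homology, cf.\ \cite{EH}.

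By Lemma \ref{lem:conf} and Huang's change of variables formula \cite[Section 6.5 and Chapter 19]{FB}, these notions do not depend on the coordinate. For $a\in A_n$, the section $ag$ in a coordinate $z$ becomes
\begin{equation}\label{eq:coord}
(dz/du)^{1-n}\,g\,(a+\cdots)
\end{equation}
in the coordinate $u$. The dots are terms of lower weight, with coefficients polynomial in the ratios $z^{(j)}/z'$.

Now consider the sphere with coordinate $z$ and with $V$ placed at $\infty$. Let $S=\{0\}$ or $S=\{0,1\}$, and put $\chi=\prod_{s\in S}(z-s)$ and $L=A\ten\C[z,\chi^{-1}]$. We identify $V^*$ with $\hat V=\prod V_n$. Sections act on $\hat V$ through their expansions at $\infty$, with $az^n$ acting as $a_{(n)}$. A functional on chains is then a map $\Gamma$ from sections to $\hat V$. For $n\ge-1$ put
\[
\beta_n^\Gamma(x,y)=\sum_{j\ge0}(-1)^j\binom nj\Big((z^{n-j}x)\Gamma(z^jy)-(-1)^n(z^{n-j}y)\Gamma(z^jx)\Big)-\Gamma(x_{(n)}y).
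\]
The sum converges in $\hat V$. The map $\Gamma$ kills \eqref{eq:rel} for $G=f(z)g(z')(z-z')^n$ precisely when $\beta_n^\Gamma(af,bg)=0$. Note that
\begin{equation}\label{eq:shift}
\beta_n^\Gamma(zx,y)-\beta_n^\Gamma(x,zy)=\beta_{n+1}^\Gamma(x,y).
\end{equation}

Put $L^k=\bigoplus_nA_n\ten\chi^{2n+k}\C[z]$. Then $L^k_{(n)}L^l\subset L^{k+l+2n+2}$ and $\partial L^k\subset L^{k-2}$. We say that a statement holds for \emph{deep} $x$ if it holds for all $x\in L^k$, where $k$ is large and may depend on the objects already chosen.

\begin{defn}
A \emph{germ} is a linear map $\Xi\colon L^k\to\hat V$, for some $k$, such that $\Xi(\partial x)=0$ and $\beta_0^\Xi(x,y)=\beta_{-1}^\Xi(x,y)=0$ for deep $x,y$. Two germs are identified if they agree on deep sections.
\end{defn}

Let $\cG$ be the space of germs. The Lie algebra $L/\partial L$ acts on it by
\begin{equation}\label{eq:act}
(x\Xi)(c)=x\,\Xi(c)-\Xi(x_{(0)}c)=x\,\Xi(c)+\Xi(c_{(0)}x).
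\end{equation}
The second equality holds because $x_{(0)}c+c_{(0)}x$ is $\partial$ of a deep section. There is an equivariant map $\dd\colon\hat V\to\cG$, $(\dd v)(c)=cv$. We put
\[
\cR=\ker\dd,\qquad\cH=\cG/\dd\hat V .
\]
For deep $x$, the identity $\beta_0^\Xi=0$ gives $x\Xi=\dd(\Xi(x))$. So every element of $\cR$ or $\cH$ is killed by deep sections. Hence the action extends by continuity to commuting actions of the Laurent series sections at the points $s\in S$.

\section{The Module of Germs}

\begin{prop}\label{prop:module}
These actions make $\cR$ and $\cH$ weak $V$-modules at each point of $S$.
\end{prop}

For $\cR$ this is the regular representation of Li \cite{Li3}.

\begin{proof}
We treat $s=0$; for $s=1$ use $z-1$ in place of $z$, which does not change $\beta_{-1}$. The commutator formula and the derivative property hold because $L/\partial L$ acts. The section $\one f$ acts by the residue of $f$, and $\e f$ acts by zero. It remains to prove the normal ordering identity
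\begin{equation}\label{eq:N}
\sum_{j\ge0}\big((z^{-1-j}x)(z^jy)+(z^{-1-j}y)(z^jx)\big)=x_{(-1)}y
\end{equation}
on a given element. We may assume that $x,y$ vanish to high order at the other point of $S$, if there is one. The identity holds on $\hat V$, hence on $\cR$.

Let $\Xi$ be a germ, and choose $J$ such that $z^jx$ and $z^jy$ are deep for $j\ge J$. Let $\Xi'\in\cG$ be the difference of the two sides of \eqref{eq:N} applied to $\Xi$. Here a term $p(q\Xi)$ with $j\ge J$ equals $\dd(p\,\Xi(q))$, and we sum these terms inside $\hat V$. We show that $\Xi'=0$.

For sections $p,q$ define $\langle p,q\rangle\in\hat V$ to be $p\,\Xi(q)$ if $q$ is deep, and $(q\Xi)(p)$ if $p$ is deep relative to $q$. The two definitions agree when both apply. If one of $p,q$ is deep relative to the other, then by \eqref{eq:act}
\begin{equation}\label{eq:anti}
\langle p,q\rangle-\langle q,p\rangle=\Xi(p_{(0)}q).
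\end{equation}
For deep $c$, again by \eqref{eq:act}, the value on $c$ of each term $p(q\Xi)$ of $\Xi'$ is
\[
pq\,\Xi(c)+\langle c_{(0)}p,q\rangle+\langle p,c_{(0)}q\rangle .
\]
Now sum over all terms. Since \eqref{eq:N} holds on $\Xi(c)$, we obtain
\[
\Xi'(c)=\rho(c_{(0)}x,y)+\rho(x,c_{(0)}y),
\]
where
\[
\rho(x,y)=\sum_{j\ge0}\big(\langle z^{-1-j}x,z^jy\rangle+\langle z^{-1-j}y,z^jx\rangle\big)-\Xi(x_{(-1)}y).
\]
In both occurrences of $\rho$ one argument is as deep as we like. In this situation $\rho(zx,y)=\rho(x,zy)$ by \eqref{eq:anti}. So we may move a factor $z^J$ from the deep argument to the other one. Then both are deep, and $\rho=\beta_{-1}^\Xi=0$.
\end{proof}

\section{From Germs to Derivations}

In this section $S=\{0,1\}$. For a germ $\Xi$ put
\[
\Theta(\Xi)=\Xi(\e f),\qquad \e f\text{ deep},\quad\int_0^1f\,dz=1 .
\]
This does not depend on $f$, since $\Xi\circ\partial=0$. As $\e$ is central and kills $V$, $\Theta$ induces an equivariant map $\cH\to\cR$.

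\begin{prop}\label{prop:der}
If $\Theta(\Xi)=\one$ for some germ $\Xi$, then a derivation \eqref{eq:goal} exists.
\end{prop}

The example to keep in mind is $\Xi(af)=\int_0^1f(z)\,e^{zD}\delta a\,dz$.

\begin{proof}
Write $(af)'=af'$. The section $\ell=\omega\ten1$ acts on $\hat V$ as $D$, and $\ell_{(0)}x=\partial x-x'$. By Proposition \ref{prop:module}, $\cH$ and $\cR$ are semisimple $V\ten V$-modules. This has two consequences. First, we may choose the class of $\Xi$ in a complement of $\ker\Theta$. Since $D\one=0$, we then have $\ell\,\Xi=\dd\psi$ for some $\psi\in\hat V$. Second, $\one$ generates a direct summand $V\ten V$ of $\cR$. Projecting to it, and taking the coefficient of $\one$ in the second factor, gives a map $\pi\colon\cR\to V$ of modules at $0$ with $\pi\one=\one$ and $\pi D=D\pi$.

A linear map on $A[z]$ that kills deep sections has the form
\[
\nu(af)=\sum_{s\in S}\sum_{i\ge0}f^{(i)}(s)\,\nu_{s,i}(a),
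\]
with a finite sum for each $a$. Call it a \emph{jet map}. If its values lie in $\hat V$ or $\cG$, put $(\nabla\nu)(x)=\ell\nu(x)+\nu(x')$, so that $(\nabla\nu)_{s,i}=\ell\nu_{s,i}+\nu_{s,i-1}$. We will use three immediate facts.
\begin{itemize}
\item[(a)] Every jet map is the sum of some $\nabla\nu$ and a jet map of order $0$.
\item[(b)] If $\nabla\nu$ has order $0$, then $\nu=0$.
\item[(c)] $\sum_i(-\ell)^i(\nabla\nu)_{s,i}=0$.
\end{itemize}

\emph{Step 1.} Extend $\Xi$ linearly to $A[z]$ and put $E(x)=D\,\Xi(x)+\Xi(x')-x\psi$. On deep sections $E=\ell\,\Xi-\dd\psi=0$. By (a) we can choose the extension so that
\[
E(af)=f(1)\,\delta_1a-f(0)\,\delta_0a
\]
for linear maps $\delta_0,\delta_1\colon A\to\hat V$.

\emph{Step 2.} The map $\sigma(x)=x\Xi-\dd(\Xi(x))$ is a jet map with values in $\cG$. Since $[\ell,x]$ acts as $-x'$, we have $\nabla\sigma=-\dd\circ E$. By (b), $\sigma=0$, and so $\delta_0(A)\subset\cR$. The equation $\sigma=0$ says that $\beta_0^\Xi(x,y)=0$ as soon as one argument is deep relative to the other. By \eqref{eq:shift} the same holds for all $\beta_n^\Xi$, $n\ge-1$, provided both arguments vanish to high order at $1$.

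\emph{Step 3.} Since $(z-z')^n$ is translation invariant and $\beta_n^{\dd\psi}=0$, we have
\[
D\,\beta_n^\Xi(x,y)+\beta_n^\Xi(x',y)+\beta_n^\Xi(x,y')=\beta_n^E(x,y).
\]
Fix $a,b$ and $n\ge-1$. Take $x=af$, where $f-1$ vanishes to high order at $0$ and $f$ vanishes to high order at $1$. Let $y=bg$, with $g$ running over the polynomials that vanish to high order at $1$. By Step 2, $\beta_n^\Xi(x',y)=0$, and $\beta_n^\Xi(x,bg)$ depends only on a finite jet of $g$ at $0$. Applying $\nabla$ to this function of $g$ gives
\[
\beta_n^E(x,bg)=g(0)\big(\delta_0(a_{(n)}b)-a_{(n)}\delta_0b\big)+(-1)^n\sum_i\frac{g^{(i)}(0)}{i!}\,b_{(n+i)}\delta_0a ,
\]
where the modes act on $\cR$ at $0$. So by (c)
\[
\delta_0(a_{(n)}b)=a_{(n)}\delta_0b-(-1)^n\sum_i\frac{(-D)^i}{i!}\,b_{(n+i)}\delta_0a .
\]
Also $\Xi\circ\partial$ is a jet map with $\nabla(\Xi\circ\partial)=E\circ\partial$, and (c) gives $\delta_0D=D\delta_0$. By skew-symmetry in $V$, the map $\pi\delta_0\colon A\to V$ satisfies the Leibniz rule for $n\ge-1$. It commutes with $D$, so it is a derivation.

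\emph{Step 4.} For $f$ as in Step 3 we have $\Xi(\e f')=-\one$, so
\[
-\delta_0\e=E(\e f)=D\,\Xi(\e f)-\one .
\]
Here $\Xi(\e f)\in\cR$, because $\sigma(\e f)=0$. Hence $\pi\delta_0\e\in\one+DV$. The weight preserving component of $\pi\delta_0$ is the required derivation.
\end{proof}

\section{Finiteness on the Torus}

The germ we need will come from the torus $\C/2\pi i(\Z+\Z\tau)$, with coordinate $u$ and with $V$ placed at $0$. Let $\cM=\C[E_4,E_6]$. Let $\cE$ be the ring of elliptic functions spanned over $\cM$ by $1,\wp,\wp',\wp'',\dots$; these form a basis. Let $K$ be the quotient of $A\ten\cE\ten V$ by the relations, where $G$ runs over $\cE\ten\cE$ and $\zeta(u,u')\,\cE\ten\cE$. Here
\[
\zeta(u,u')=\zeta(u-u')-\zeta(u)+\zeta(u').
\]
Give $\wp^{(j)}$ weight $j+2$, and $af\ten v$ weight $\wt a+\wt f+\wt v-1$. Then $d\colon K\to V\ten\cM$ is a map of graded $\cM$-modules. Their weights are bounded below and their weight spaces are finite dimensional.

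\begin{prop}\label{prop:finite}
There is a submodule $K'\subset K$ such that $d$ is injective on $K'$ and $K/K'$ is finitely generated.
\end{prop}

Finiteness of $\ker d$ is proved in \cite{EH} under additional hypotheses on the associated graded algebra.

\begin{proof}
Let $d_0\colon K_0\to V$ be the reduction modulo $(E_4,E_6)$. Thus $\wp=u^{-2}$ and $\zeta(u)=u^{-1}$ in $K_0$. Choose homogeneous $c_i\in K$ whose images in $V$ form a basis of $d_0K_0$, and let them generate $K'$. By the graded Nakayama lemma the $dc_i$ are independent over $\cM$, and $K/K'$ is finitely generated if $\ker d_0$ is finite dimensional.

Suppose it is not. Then for infinitely many $w$ there is a functional $\xi_w$ on the weight $w$ part of $K_0$ that does not vanish on $\ker d_0$. Take $z=1/u$ and $S=\{0\}$. By the formula for contragredient modules, $L^k=A\ten u^{-k-2}\C[u^{-1}]$ in the coordinate $u$. So $\xi=\sum\xi_w$ restricts to a germ. The section $\omega u$ acts on $\cH$ as $-L_0$, which is locally finite by Proposition \ref{prop:module} and regularity. It multiplies the germ of $\xi_w$ by $-w$. Hence there are a polynomial $Q\ne0$ and an integer $k\ge0$ such that $\sum Q(w)\xi_w$ factors through $d_0$ on $L^k\ten V$. Discard the finitely many roots of $Q$, and subtract from each $\xi_w$ a functional that factors through $d_0$. We may then assume that all $\xi_w$ vanish on $L^k\ten V$, with one and the same $k$.

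For any section $x$ of the cuspidal curve and any $y\in L^k$, relation \eqref{eq:rel} gives
\[
\xi_w(x\ten yv)=\xi_w(y\ten xv)+\xi_w(x_{(0)}y\ten v)=0 .
\]
The space $L^kV=C_{k+2}(V)$ has finite codimension \cite{GN}. So $\xi_w(af\ten v)=0$ unless $\wt f$ and $\wt v$ are below a bound independent of $w$. Choose $n_0$ with $A_n\subset C_2(A)$ for $n>n_0$. For large $w$ it follows that the space
\[
A'=\{a\in A\mid \xi_w(af\ten v)=0\text{ for all }f,v\}
\]
contains $A_n$ for all $n\le n_0$. It is stable under $D$. By \eqref{eq:rel} with $G=g(u')\zeta(u,u')$, it contains $a_{(-1)}b$ whenever it contains $a$, $b$ and all $a_{(j)}b$ with $j\ge0$. For $n>n_0$, $A_n$ is spanned by vectors $(Da)_{(-1)}b$ with $\wt a+\wt b=n-1$. So $A'=A$ by induction on the weight. Thus $\xi_w=0$, a contradiction.
\end{proof}

\section{The Trace Cocycle}\label{sec:trace}

Put $t=e^u$ and $q=e^{2\pi i\tau}$. Then
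\begin{equation}\label{eq:wp}
\wp=\frac{E_2}{12}+\sum_{n\in\Z}\frac{q^nt}{(1-q^nt)^2}.
\end{equation}
Let $\mathsf R$ be the operator implementing the change of coordinate $u\mapsto e^u-1$, and put $\tilde Y(a,t)=Y(t^{L_0}\mathsf Ra,t)$. Choose a graded $\C[\epsilon]$-basis of $A$, and write $\tilde Y=Y^0+\epsilon Y^1$, where the coefficients of $Y^i(a,t)$ are operators on $V$. Then $Y^0$ is the action of $A$ on $V$, and $Y^1(\e,t)=1$. Define $\cM$-linear maps to $\C[[q]]$ by
\begin{align*}
Z(v)&=\tr_V\,Y^0(v,1)\,q^{L_0},\\
\Phi(af\ten v)&=\operatorname{CT}_t\;f(t)\,\tr_V\,Y^1(a,t)\,Y^0(v,1)\,q^{L_0}.
\end{align*}
Here $f$ is expanded first in $q$ and then in $|t|>1$, and $\operatorname{CT}$ is the constant term. The functional $\Phi$ is the one attached in \cite{EH} to a self-extension of a module, in our case to $A$.

\begin{lem}\label{lem:trace}
$\Phi$ is a cocycle.
\end{lem}

\begin{proof}
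It kills $\partial x\ten v$, since $\tilde Y(Da,t)=t\partial_t\tilde Y(a,t)$. By the Borcherds identity in $V$, its value on the first term of \eqref{eq:rel} is the constant term in $t,t'$ of
\begin{multline*}
G_{|t|>|t'|>1}\tr Y^1(a,t)Y^0(b,t')Y^0(v,1)q^{L_0}\\
-G_{|t|>1>|t'|}\tr Y^1(a,t)Y^0(v,1)Y^0(b,t')q^{L_0}.
\end{multline*}
The subscripts indicate the expansion of each $q$-coefficient of $G$. Every power of $q$ receives finitely many contributions, since weights are bounded below. In the second trace move $Y^0(b,t')$ past $q^{L_0}$ and around the trace, and replace $t'$ by $qt'$. As $G$ is elliptic, this term becomes
\[
-G_{|t'|>|t|>1}\tr Y^0(b,t')Y^1(a,t)Y^0(v,1)q^{L_0}.
\]
Treat the second term of \eqref{eq:rel} in the same way. Together the two terms give $\tr X\,Y^0(v,1)q^{L_0}$, where $X$ is the coefficient of $\epsilon$ in the constant term of
\[
G_{|t|>|t'|>1}\,\tilde Y(a,t)\tilde Y(b,t')-G_{|t'|>|t|>1}\,\tilde Y(b,t')\tilde Y(a,t).
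\]
By the Borcherds identity in $A$ this cancels the third term.
\end{proof}

\begin{lem}\label{lem:dual}
There are $n_1\ge0$ and an $\cM$-linear map $\Lambda\colon K\to q^{-n_1}\C[[q]]$ such that $\Lambda(\e1\ten v)=0$ and $\Lambda(\e\wp\ten v)=Z(v)$ for all $v$.
\end{lem}

\begin{proof}
Suppose that a homogeneous chain $\e1\ten v_1+\e\wp\ten v_2$, with $v_i\in V\ten\cM$, vanishes in $K$. Applying $\Phi$ and using \eqref{eq:wp} gives
\[
Z(v_1)+\tfrac1{12}E_2\,Z(v_2)=0 .
\]
By Zhu \cite{Zh}, the functions $q^{-c/24}Z(v)$ converge. Together with the traces over the other simple modules they transform with weight $\wt v$, in a representation of $SL_2(\Z)$ that does not depend on $v$. The central charge and the conformal weights are rational \cite{DLM}. So for some $N>0$ the matrix $\left(\begin{smallmatrix}1&N\\0&1\end{smallmatrix}\right)$ acts trivially, and hence so does its conjugate $\left(\begin{smallmatrix}1&0\\-N&1\end{smallmatrix}\right)$. But $E_2$ is not modular for the latter matrix. Since $\wt v_1=\wt v_2+2$, it follows that $Z(v_2)=0$.

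So $\Lambda$ is well defined on the submodule of $K$ spanned by the chains $\e1\ten v$ and $\e\wp\ten v$. This submodule is killed by $d$, so it embeds in $K/K'$. As $\C((q))$ is an injective $\cM$-module, $\Lambda$ extends to $K/K'$. The pole order is bounded by Proposition \ref{prop:finite}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:chiral}]
Extend $\Lambda$ linearly over $\C[[q]]$. The coefficient of $q^0$ in its value on a chain depends only on that chain modulo $q^{n_1+1}$.

Call a rational function $f(t)$ \emph{good} if its only pole is at $1$ and it vanishes to order greater than $n_1$ at $0$ and $\infty$. A good function is a linear combination of $u$-derivatives of $t/(1-t)^2$. So by \eqref{eq:wp}, $\tilde f=\sum_nf(q^nt)$ belongs to $\cE\ten_{\cM}\C[[q]]$, and $\tilde f\equiv f$ modulo $q^{n_1+1}$. Let $\Xi(af\ten v)$ be the coefficient of $q^0$ in $\Lambda(a\tilde f\ten v)$.

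By this congruence, $\Xi$ kills $\partial(af)\ten v$, and it kills \eqref{eq:rel} for $G=f(t)g(t')$, with $f,g$ good. The $q^0$-coefficient of $\zeta(u,u')$ is $t/(t-t')$ plus functions of one variable, which are regular away from $1$. For $r>0$ its $q^r$-coefficient is a Laurent polynomial of degree at most $r$ in each of $t^{\pm1},t'^{\pm1}$. So if $f,g$ vanish to order greater than $2n_1$ at $0$ and $\infty$, then modulo $q^{n_1+1}$
\[
\tilde f(t)\tilde g(t')\,\zeta(u,u')\equiv f(t)g(t')\frac t{t-t'}+\text{products of good functions}.
\]
Hence $\Xi$ also kills \eqref{eq:rel} for $G=f(t)g(t')\,t/(t-t')$.

Now put $z=t/(t-1)$. The points $t=0,\infty,1$ become $z=0,1,\infty$, and $dz/du=-\chi$. By \eqref{eq:coord}, deep sections vanish to high order at $t=0,\infty$ in the coordinate $u$. So $\Xi$ is a germ for $S=\{0,1\}$.

To compute $\Theta(\Xi)$, write a good $f$ as $c_0\,t/(1-t)^2$ plus $u$-derivatives. The integral of $f\,du$ from $z=0$ to $z=1$ is $-c_0$. Also $\Lambda(\e\tilde f\ten v)=c_0Z(v)$, by \eqref{eq:wp}. So $-\Theta(\Xi)$ is the functional $v\mapsto Z(v)|_{q=0}$, the vacuum expectation value on the sphere. It is nonzero and invariant under global vector fields. As an element of $\hat V$ it is therefore killed by $D$, and so it is a nonzero multiple of $\one$. After rescaling $\Xi$, Proposition \ref{prop:der} gives the derivation \eqref{eq:goal}.
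\end{proof}

\section{Rigid Theories and the Lattice Example}\label{sec:example}

\begin{cor}
Let $F$ be rational with $F_{1,1}=0$. Then for every $k$, any full field algebra over $\C[\epsilon]/(\epsilon^{k+1})$ that reduces to $F$ is isomorphic to the constant one.
\end{cor}

\begin{proof}
By induction we may assume that the structure maps are $m+\epsilon^km'$. Differentiating the scaling axiom at $\lambda=1$ shows that the coefficients of $\epsilon^j$, $j<k$, in $\gamma$ are derivations of $F$, so they may be dropped. Then $m'$ is a first order deformation, which is trivial by Theorem \ref{thm:main}.
\end{proof}

This applies for instance to the diagonal unitary minimal models, since the weight $1$ does not occur in their Kac tables.

Finally we return to bicharacters. Let $\Lambda$ be an even lattice of signature $(n,\bar n)$. Let $p$ be the orthogonal projection of $\Lambda\ten\mathbb R$ onto a maximal positive subspace, and $\bar p=1-p$. The lattice full field algebra $F_p$, see \cite{Mo}, is obtained from the bicharacter
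\[
r_{z_1,z_2}(e^\lambda\ten e^\mu)=\pm(z_1-z_2)^{(\lambda,\mu)}\,|z_1-z_2|^{-2(\bar p\lambda,\bar p\mu)},
\]
with the usual sign cocycle. It is rational when $p$ is defined over $\mathbb Q$. Call $\lambda\ne0$ \emph{short} if $e^\lambda$ has weight $(1,1)$, $(1,0)$ or $(0,1)$.

\begin{cor}
If $p$ is defined over $\mathbb Q$ and $\Lambda$ has no short vectors, then every first order deformation of $F_p$ comes from a first order change of $p$ in the bicharacter.
\end{cor}

\begin{proof}
The correlation functions of $F_p$ are products of powers $|z_i-z_j|^{2\kappa}$ and rational functions of the $z_i,\bar z_i$, with exponents and coefficients analytic in $p$. Their operator product expansions converge locally uniformly for complex $p$. So differentiation gives a linear map from the complexified tangent space of the Grassmannian, of dimension $n\bar n$, to $\Def(F_p)$. A nonzero tangent vector changes some exponent $(\bar p\lambda,\bar p\mu)$, and so produces a logarithm in $Y(e^\lambda,z)e^\mu$. A trivial deformation has no logarithms, so the map is injective. In the absence of short vectors $(F_p)_{1,1}$ is spanned by products of a holomorphic and an antiholomorphic Heisenberg current, and has dimension $n\bar n$. By Theorem \ref{thm:main} the map is onto.
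\end{proof}

\end{document}
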